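\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\CL}{\mathcal C_L}
\newcommand{\one}{\mathbf 1}

\title{\textbf{Exact Multiplicity and Shrinking Limit for the Stationary Nonlinear Schr\"odinger Equation on Thin Crosses and Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the focusing stationary nonlinear Schr\"odinger equation on a thin planar cross, with Neumann conditions, has exactly seven positive solutions in $H^1$. No symmetry, monotonicity or bound on the action is assumed. One solution converges to the symmetric state of the limiting star graph, and we find the sharp rates. The other six converge to the shifted states whose inflection points lie at the vertex. The method applies to junctions of arbitrary shape. For nonresonant arm widths, we give a necessary and sufficient condition for the symmetric state to be a shrinking limit whatever the shape of the junction. We also prove compactness and persistence of positive solutions on general unbounded networks.
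\end{abstract}

\section{Introduction}

A metric graph is meant to describe a thin branched waveguide, so one would like to know how the stationary states of the two are related. Shakarov \cite{Sh} recently studied this question on the cross
\[
D(L)=\{(x,y)\in\R^2:\ \min(|x|,|y|)<L/2\}
\]
for the problem
\begin{equation}\label{eq:nls}
-\Delta u+\omega u=|u|^{p-2}u,\qquad \partial_\nu u=0\ \text{ on the boundary},
\end{equation}
where $p>2$ and $\omega>0$. By a solution of \eqref{eq:nls} we mean a real weak solution in $H^1$. It is \emph{nondegenerate} if the linearized problem has no nonzero solution in $H^1$. A dilation replaces $(\omega,L)$ by $(1,\sqrt\omega L)$, so we take $\omega=1$ throughout. The action is
\[
S_L(u)=\int \tfrac12|\nabla u|^2+G(u),\qquad G(c)=\tfrac12c^2-\tfrac1p|c|^p,\qquad g=G'.
\]

Let $\phi$ be the positive even soliton, so that $\phi''=g(\phi)$ and $\phi'^2=2G(\phi)$. As $L\to0$ the cross shrinks to a star graph with four edges. The positive solutions on this graph are the symmetric state $\Phi=(\phi,\dots,\phi)$ and the shifted states
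\begin{equation}\label{eq:shifted}
\bigl(\phi(\,\cdot-\sigma_ia)\bigr)_i,\qquad a>0,
\end{equation}
where $\sigma\in\{\pm1\}^4$ has zero sum \cite{ACFN}. They all have the same action $s_\G$. Let $\CL$ extend a function on the graph to the cross, making it constant on the central square and on each cross-section of an arm. The main result of \cite{Sh} concerns the minimizers $u_L$ of $S_L$ on the Nehari manifold within a cone of symmetric monotone functions. These are positive solutions, and
\begin{equation}\label{eq:Sh}
L^{-1}S_L(u_L)\to s_\G,\qquad L^{-1}\|u_L-\CL\Phi\|_{H^2(D(L))}^2\to0 .
\end{equation}

Our objective is the shrinking limit of \emph{all} positive solutions. There are three obstacles. Solutions might blow up, solitons might escape along the arms, and every positive solution on the graph is degenerate.

\subsection{Presentation of the results}

Write $\|u\|_L=L^{-1/2}\|u\|_{H^1}$. We say that $u_L$ \emph{converges} to $\Psi$ if $\|u_L-\CL\Psi\|_L\to0$. Let $a_*>0$ be the inflection point of $\phi$, characterized by $\phi(a_*)=1$, and let $\Phi^\sigma$ be the state \eqref{eq:shifted} with $a=a_*$.

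\begin{theorem}[The cross]\label{thm:cross}
For every $p>2$ there is $L_0>0$ such that, for $0<L<L_0$, problem \eqref{eq:nls} has exactly seven positive solutions on $D(L)$. All of them are nondegenerate.
\begin{enumerate}
\item Exactly one of them, $u_L$, has all the symmetries of the cross. In particular the constrained minimizer of \cite{Sh} is unique. The error $e_L=u_L-\CL\Phi$ satisfies
\[
\|e_L\|_L=\tfrac12\|\phi'\|_{H^1(\R^+)}L+O(L^{3/2}),\qquad L^{-1}\|e_L\|^2_{H^2(D(L))}\asymp L,
\]
and
\[
L^{-1}S_L(u_L)=s_\G-\frac{7\zeta(3)}{32\pi^3}\,\phi''(0)^2L^3+O(L^5).
\]
\item The other six, $u_L^\sigma$, are indexed by the sign vectors with zero sum. They satisfy $\|u_L^\sigma-\CL\Phi^\sigma\|_L\asymp L^{1/2}$ and
\[
L^{-1}S_L(u_L^\sigma)=s_\G\pm\frac{(p-2)\log2}{p\pi}\,L+O(L^2).
\]
The sign is $+$ if the two arms with $\sigma_i=1$ are opposite, and $-$ if they are adjacent.
\item The solutions of least action, among all nonzero solutions, are the four $\pm$ pairs given by the adjacent case.
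\end{enumerate}
\end{theorem}

The count comes from a result that uses no symmetry. A \emph{junction} is a planar Lipschitz domain $\Omega$ formed by a bounded Lipschitz domain $K$, the core, and $N\ge2$ disjoint arms $A_i\simeq[0,\infty)\times(0,w_i)$. Each arm has Euclidean coordinates $(s,t)$ and is attached to $K$ along $s=0$. We consider \eqref{eq:nls} on $\Omega_L=L\Omega$. The shifted states of the limiting star are now indexed by
\[
\B=\Bigl\{\sigma\in\{\pm1\}^N:\ \sum_iw_i\sigma_i=0\Bigr\}.
\]
For $\sigma\in\B$, let $h_\sigma$ be a harmonic function on $\Omega$ with Neumann conditions such that $h_\sigma-\sigma_is$ is bounded on each $A_i$. Put
\[
\lambda_\sigma=\int_\Omega\bigl(1-|\nabla h_\sigma|^2\bigr).
\]
An \emph{inner profile} is a function $W$ such that, for some $b\in\R^N$,
\[
\Delta W=1\ \text{ in }\Omega,\qquad\partial_\nu W=0,\qquad W-\tfrac12(s+b_i)^2\to0\ \text{ along each }A_i .
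\]
It is \emph{nondegenerate} if zero is the only harmonic function with Neumann conditions that differs by $o(1)$ from a multiple of $s+b_i$ along each $A_i$. These objects depend on neither $p$ nor $L$. Inner profiles correspond to the real solutions of $N-1$ quadratic equations in $N-1$ unknowns; see \eqref{eq:inner}.

\begin{theorem}[General junctions]\label{thm:junction}
Assume that $\lambda_\sigma\ne0$ for all $\sigma\in\B$. For small $L$ the following hold on $\Omega_L$.
\begin{enumerate}
\item For each $\sigma\in\B$ there is a nondegenerate positive solution $u_L^\sigma$ with $\|u_L^\sigma-\CL\Phi^\sigma\|_L\asymp L^{1/2}$.
\item Every other positive solution satisfies $\|u-\CL\Phi\|_L\le CL$. We call these solutions central.
\item If all inner profiles are nondegenerate, there are finitely many, and they are in bijection with the central solutions. The latter are then nondegenerate.
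\item If $|\B|/2$ is odd, as for four arms of equal width, there is at least one central solution.
\item Given $M$, for $L<L_0(M)$ no solution with $\|u\|_\infty\le M$ or $S_L(u)\le ML$ changes sign.
\end{enumerate}
\end{theorem}

Next, let $\Omega_L$ be a thin network around any connected weighted graph $\G$ with finitely many edges, as defined in Section~\ref{sec:graph}. We call $\G$ \emph{resonant} if it carries a positive solution of $v''=v$, with the Kirchhoff conditions, that is a multiple of $e^s$ or of $e^{-s}$ on each half-line. A star is resonant exactly when $\B\ne\emptyset$.

\begin{theorem}[General networks]\label{thm:network}
\leavevmode
\begin{enumerate}
\item Let $\Psi$ be an isolated positive solution on $\G$ with a nonzero critical group. Then for all small $L$ there are positive solutions $u_L$ on $\Omega_L$ converging to $\Psi$. If $\Psi$ is nondegenerate, $u_L$ is the only solution in a $\|\cdot\|_L$-ball of fixed radius about $\CL\Psi$.
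\item If $\G$ is not resonant, every sequence of positive solutions with $L\to0$ has a subsequence converging to a positive solution on $\G$.
\end{enumerate}
\end{theorem}

Thus, if a nonresonant graph has exactly $n$ positive solutions, all nondegenerate, so does the thin network. The state $\Phi$ is always degenerate, and it is natural to ask whether it is still a shrinking limit for every junction. The answer depends on the widths.

\begin{theorem}[Persistence of the symmetric state]\label{thm:widths}
Let $w_1\ge\dots\ge w_N>0$ and $\B=\emptyset$. If
\begin{equation}\label{eq:pivot}
|\sigma_1w_1+\dots+\sigma_{N-1}w_{N-1}|<w_N\quad\text{for some signs }\sigma_i,
\end{equation}
then on every junction with these widths there are positive solutions converging to $\Phi$. If \eqref{eq:pivot} fails, then some junction with these widths has no positive solution for any small $L$.
\end{theorem}

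The first case includes any odd number of equal arms. For $N=3$, \eqref{eq:pivot} is the strict triangle inequality.

\subsection{Discussion of the results and comparison with the literature}

Theorem~\ref{thm:cross} removes minimality, symmetry and monotonicity from the main theorem of \cite{Sh}, and gives the exact order of both limits in \eqref{eq:Sh}. It also shows that the graph model has spurious solutions: only seven points of its continuum of positive states are shrinking limits. Theorems~\ref{thm:junction}--\ref{thm:widths} address the extension to general unbounded networks, which \cite{Sh} leaves open.

For bounded smooth networks, Kosugi \cite{Ko00,Ko02} proved convergence of solutions and persistence of nondegenerate graph solutions. The new points in Theorem~\ref{thm:network} are the half-lines, the absence of an assumed bound, and the degenerate limits. Standing waves on thin stars are studied numerically in \cite{SBM}. On the graph itself, Kairzhan and Pelinovsky analysed the shifted states \cite{KP2} and showed by a normal form that $\Phi$ is a degenerate saddle \cite{KP1}. Chen, Dovetta, Pistoia and Serra \cite{CDPS} used a reduction near $\Phi$ to place peaks at vertices of odd degree. The cubic form in Section~\ref{sec:widths} is the weighted version of the one behind these two works.

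Our reduction adapts the centre manifold method in exponentially weighted spaces \cite{Ki,VI} to a domain with several ends. Decay along an arm becomes the vanishing of a conserved Hamiltonian. The resulting equations are approximated with a small \emph{relative} error, and this excludes escaping solitons. Harmonic correctors on a junction are standard in matched asymptotics; see \cite{Gr,MK}. The a priori bound uses Moser's logarithmic test function \cite{Mo}. The splitting into transverse mean and fluctuation is classical for thin domains \cite{HR} and is also used in \cite{Sh}.

Our thresholds for $L$ are not explicit, and we treat only two dimensions. We do not classify solutions when some $\lambda_\sigma$ vanishes. That hypothesis cannot simply be dropped: a straight strip has $\lambda_\sigma=0$ and a continuum of positive solutions.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes the setting and treats the linear problem. Section~\ref{sec:properties} contains the a priori estimates. Theorem~\ref{thm:junction} is proved in Section~\ref{sec:existence}, Theorem~\ref{thm:cross} in Section~\ref{sec:cross}, and the last two theorems in Section~\ref{sec:network}.

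\section{Preliminaries}\label{sec:prelim}

Constants are independent of $L$, which is always small. All equations on two-dimensional domains carry Neumann conditions in the weak sense.

\subsection{Networks and the one-dimensional graph problem}\label{sec:graph}

Let $\G$ be a connected metric graph with finitely many edges, of lengths $\ell_i\in(0,\infty]$ and weights $w_i>0$. To build $\Omega_L$, replace each vertex by $L$ times a fixed bounded Lipschitz domain, its core. Replace each edge by a rectangle or half-strip of width $Lw_i$ and length $\ell_i+o(1)$. Glue the ends of these to prescribed disjoint straight segments in the boundaries of the cores. The extension $\CL\psi$ equals the vertex value of $\psi$ on each core, and equals $\psi_i$ along the $i$th rectangle, after an affine change of variable if $\ell_i<\infty$.

Integrals on $\G$ carry the weights $w_i$. Solutions on $\G$ are the critical points of
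\[
S_\G(\psi)=\sum_iw_i\int\tfrac12\psi_i'^2+G(\psi_i)
\]
in $H^1(\G)$. They are continuous, solve $\psi_i''=g(\psi_i)$, and satisfy the Kirchhoff condition $\sum w_i\psi_i'=0$ for the outgoing derivatives at each vertex. On a half-line, a solution of $\psi''=g(\psi)$ is in $H^1$ if and only if $\psi'^2=2G(\psi)$, that is, $\psi$ is zero or a translate of $\pm\phi$. Hence the positive solutions on a star are $\Phi$ and the states \eqref{eq:shifted} with $\sigma\in\B$. We set
\[
c_0=\phi(0),\qquad\kappa=\phi''(0)=g(c_0)<0,\qquad\tau=|\phi'(a_*)|=\sqrt{1-2/p}.
\]

\subsection{Rescaling}

The function $U(x)=u(Lx)$ solves
\begin{equation}\label{eq:U}
\Delta U=L^2g(U)
\end{equation}
on $L^{-1}\Omega_L$, and $\|u\|_L^2=L^{-1}\int|\nabla U|^2+L\int U^2$. On a rectangle, $\bar U(s)$ is the transverse mean and $U^\perp=U-\bar U$.

We divide $L^{-1}\Omega_L$ into \emph{cells}. A cell is either a core together with the first unit length of each adjacent rectangle, or a further piece of a rectangle, of length between $1$ and $2$. Let $\Lambda'$ be the cell $\Lambda$ prolonged by one unit along the rectangles. The Caccioppoli and De Giorgi--Moser estimates give
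\begin{equation}\label{eq:local}
[U]_\Lambda:=\|U\|_{L^\infty(\Lambda)}+\|\nabla U\|_{L^2(\Lambda)}\le C\bigl(\|U\|_{L^2(\Lambda')}+\|\Delta U\|_{L^2(\Lambda')}\bigr).
\end{equation}
In particular every $H^1$ solution is bounded.

On a junction we put $s=0$ on $K$. Let $Y_\theta$ be the Banach space with norm $\sup_\Lambda e^{-\theta s(\Lambda)}[U]_\Lambda$, where $s(\Lambda)=\inf_\Lambda s$. We write $U=O_\theta(r)$ if this norm is at most $Cr$, and use the same notation on a single arm. Finally,
\[
\gamma=\pi/\max_iw_i,\qquad\delta=\gamma/4 .
\]

\subsection{The linear problem on a junction}

On $\R^N$ let $\langle q,q'\rangle=\sum w_iq_iq_i'$ and $\one=(1,\dots,1)$. Let $\Pi$ be the orthogonal projection onto $E=\one^\perp$.

\begin{lemma}\label{lem:linear}
There are harmonic functions $h_q$, linear in $q\in E$, with
\[
h_q=q_is+(Tq)_i+O(e^{-\gamma s})\quad\text{on }A_i .
\]
Every harmonic function in $Y_\delta$ is uniquely of the form $c+h_q$. There is also a right inverse $\T$ of $\Delta$, bounded from $e^{\theta s}L^\infty$ to $Y_\theta$ for every $\theta\in(0,\gamma)$. The function $P=\T1$ satisfies
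\[
P=\tfrac12s^2+\alpha_is+\beta_i+O(e^{-\gamma s})\quad\text{on }A_i,\qquad\langle\alpha,\one\rangle=|K| .
\]
\end{lemma}

\begin{proof}
Suppose first that $f\in L^2$ has zero integral and support in $\{s\le1\}$. The Lax--Milgram theorem gives a unique $U$ with $\Delta U=f$, $\nabla U\in L^2$ and $\int_KU=0$. By \eqref{eq:local} and separation of variables, $U$ is bounded and tends to a constant on each arm at the rate $e^{-\gamma s}$. So errors of this type can be corrected.

Let $\chi(s)$ be smooth, zero near $0$ and one for $s\ge1$. Correcting the function equal to $q_is\chi$ on $A_i$ gives $h_q$. A harmonic function in $Y_\delta$ is affine on each arm up to $O(e^{-\gamma s})$, and its vector of slopes $q$ lies in $E$ by the divergence theorem. Its difference with $h_q$ has zero Dirichlet integral, so it is constant.

Given $f\in e^{\theta s}L^\infty$, extend $f|_{A_i}$ by zero to the full strip and solve the Poisson equation there. For $\bar f$, integrate twice from $s=0$. For $f^\perp$, use the Green function of the nonconstant transverse modes, which has a logarithmic singularity and decays like $e^{-\gamma|s-s'|}$. Multiply these solutions by $\chi$, add the multiple of $s\chi$ that gives the remaining error zero integral, and correct that error. This defines $\T$. The form of $P$ follows from separation of variables and the divergence theorem.
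\end{proof}

Let $Z\in Y_\delta$ have constant Laplacian $\eta$. Green's formula gives
\begin{equation}\label{eq:green}
\mathcal D(Z):=\int_K|\nabla Z|^2+\sum_i\int_{A_i}|\nabla Z^\perp|^2=\sum_iw_i\bar Z_i(0)\bar Z_i'(0)-\eta\int_KZ .
\end{equation}
In particular
\begin{equation}\label{eq:lambda}
\lambda_\sigma=|K|-\mathcal D(h_\sigma)=|K|-\langle\sigma,T\sigma\rangle .
\end{equation}
For $Z=h_q+\eta P$, the transverse mean of $\frac12(Z_s^2-Z_t^2)-\eta Z$ is constant along $A_i$. Letting $s\to\infty$, we find that it equals the quadratic form
\begin{equation}\label{eq:Q}
Q_i(q,\eta)=\tfrac12(q_i+\eta\alpha_i)^2-\eta(Tq)_i-\eta^2\beta_i .
\end{equation}
By Lemma~\ref{lem:linear}, the inner profiles are the functions $W=P+h_{\hat q}+k$ with $(k,\hat q)\in\R\times E$ and
\begin{equation}\label{eq:inner}
Q(\hat q,1)-k\one=0 ,
\end{equation}
and then $b=\alpha+\hat q$. The linearized equations read $(T\dot q)_i+\dot k=b_i\dot q_i$. So $W$ is nondegenerate exactly when $(k,\hat q)$ is a nondegenerate zero of \eqref{eq:inner}. This description remains valid with any solution of $\Delta P=1$ in $Y_\delta$ and any linear normalization of $h_q$.

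\section{Properties of solutions}\label{sec:properties}

The results of this section hold on every network.

\begin{lemma}[Uniform bound]\label{lem:bound}
Positive solutions satisfy $\|u\|_\infty\le C$. Solutions with $S_L(u)\le ML$ satisfy $\|u\|_\infty\le C(M)$.
\end{lemma}

\begin{proof}
Fix a cell $\Lambda$. Choose a cutoff $\chi$ equal to one within distance $1/L$ of $\Lambda$, with $|\nabla\chi|\le CL$ and support of area at most $C/L$. For $U>0$ put $v=\log(1+U)$ and test \eqref{eq:U} with $\chi^2/(1+U)$:
\[
\int\chi^2|\nabla v|^2+L^2\int\chi^2\,\frac{U^{p-1}-U}{1+U}=2\int\chi\nabla\chi\cdot\nabla v .
\]
The fraction is at least $v^2-C$, because $p>2$. Therefore
\begin{equation}\label{eq:log}
\int\chi^2\bigl(|\nabla v|^2+L^2v^2\bigr)\le CL .
\end{equation}
The set $\{\chi=1\}$ contains a rectangle of length comparable to $1/L$ that overlaps $\Lambda$ in at least a unit length. On it,
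\[
\sup\bar v^2\le C\Bigl(L\int\bar v^2+L^{-1}\int\bar v'^2\Bigr)\le C .
\]
Poincar\'e's inequality now bounds $v$ in $H^1(\Lambda')$. By Trudinger's inequality, $U=e^v-1$ is bounded in every $L^r(\Lambda')$ with $r<\infty$, and \eqref{eq:local} concludes. In the second case $\|u\|_L^2=\frac{2p}{p-2}L^{-1}S_L(u)$ is bounded. So \eqref{eq:log} holds with $v=U$, and the same argument applies with Sobolev's inequality.
\end{proof}

Fix $M_1>c_0+1$ larger than the bounds under consideration. \emph{From now until the end of Section~\ref{sec:existence}, $g$ is continued affinely, as a $C^1$ function, outside $[-M_1,M_1]$}, and $G$ is its primitive. Then $g'$ is bounded. The solutions of $\psi''=g(\psi)$ with $\psi'^2=2G(\psi)$ are unchanged.

\begin{lemma}[Behaviour along an arm]\label{lem:arm}
Let $U\in Y_\delta$ solve \eqref{eq:U} on a half-strip. Suppose that $[U-c]_{\{s<1\}}\le r$ for some constant $c$. Then there is a solution of $\psi''=g(\psi)$ such that $\Theta=U-\psi(Ls)$ satisfies
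\[
\Theta=O_{-2\delta}(r),\qquad|\bar\Theta|+|\bar\Theta'|\le CL^2re^{-2\delta s}.
\]
The transverse mean $H$ of $(U_s^2-U_t^2)/(2L^2)-G(U)$ is independent of $s$ and equals $\frac12\psi'^2-G(\psi)$. Moreover $U\in H^1$ if and only if $H=0$.
\end{lemma}

\begin{proof}
By reflection, $U$ is $C^2$ up to the sides for $s>0$. The function $n(s)=\int|U^\perp|^2dt$ satisfies
\[
n''\ge2\int U_t^2\,dt-CL^2n\ge\gamma^2n .
\]
Since $n=O(e^{\gamma s/2})$, the maximum principle gives $n\le Cr^2e^{-\gamma s}$. Applying \eqref{eq:local} to $U^\perp$ yields $U^\perp=O_{-2\delta}(r)$.

It follows that $\bar U''=L^2g(\bar U)+f$ with $|f|\le CL^2re^{-2\delta s}$. The equation
\[
m(s)=\int_s^\infty(s'-s)\bigl[L^2\bigl(g(\bar U)-g(\bar U-m)\bigr)+f\bigr](s')\,ds'
\]
is solved by contraction in $e^{-2\delta s}L^\infty$, and $|m|+|m'|\le CL^2re^{-2\delta s}$. Then $\psi(Ls)=\bar U-m$ defines the required solution, with $\bar\Theta=m$.

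Differentiating $H$ and using \eqref{eq:U} gives $H'=0$. Letting $s\to\infty$ identifies its value, since $\psi(Ls)$ grows at most like $e^{\delta s}$. If $H=0$, then $\psi\in H^1$, so $U\in H^1$. If $U\in H^1$, the constant $H$ is integrable in $s$, so it vanishes.
\end{proof}

\section{Existence and classification of stationary solutions}\label{sec:existence}

In this section $\Omega$ is a junction.

\subsection{Reduction to finitely many equations}

For $\xi=(c,q)\in\R\times E$, the equation
\begin{equation}\label{eq:fixed}
U=c+Lh_q+L^2\T g(U)
\end{equation}
has a unique solution $U_\xi\in Y_\delta$, by contraction. By Lemma~\ref{lem:linear}, $\xi\mapsto U_\xi$ is a bijection onto the set of solutions of \eqref{eq:U} in $Y_\delta$. It is odd and Lipschitz.

It is also $C^1$ with values in $Y_{2\delta}$. Indeed, $U\mapsto g(U)$ is $C^1$ from $Y_\delta$ to $e^{2\delta s}L^\infty$, because $g'$ is bounded and continuous, and $I-L^2\T g'(U)$ is uniformly invertible on both $Y_\delta$ and $Y_{2\delta}$. The derivative solves the linearization of \eqref{eq:fixed} and lies in $Y_\delta$.

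Let $F_i(\xi)$ and $\psi_i$ be the constant $H$ and the function $\psi$ of Lemma~\ref{lem:arm}, for $U_\xi$ on $A_i$. Averaging $H$ over $1<s<2$ shows that $F$ is $C^1$. Put
\[
\eta=Lg(c),\qquad\rho=|q|+|\eta|,\qquad Z^0=h_q+\eta P,\qquad U_\xi=c+LZ .
\]

\begin{proposition}\label{prop:reduction}
The $H^1$ solutions of \eqref{eq:U} are the $U_\xi$ with $F(\xi)=0$. Nondegenerate zeros give nondegenerate solutions. For all $\xi$,
\begin{gather}
F(\xi)=Q(q,\eta)-G(c)\one+R(\xi),\qquad|R(\xi)|\le CL^2\rho^2,\label{eq:F}\\
Z=Z^0+O_\delta(L^2\rho),\qquad U_\xi=\psi_i(Ls)+O_{-2\delta}(L\rho)\ \text{ on }A_i,\label{eq:Z}\\
\psi_i(0)=c+L\bigl((Tq)_i+\eta\beta_i\bigr)+O(L^3\rho),\qquad\psi_i'(0)=q_i+\eta\alpha_i+O(L^2\rho).\label{eq:data}
\end{gather}
On compact subsets of $\{c\ne0\}$ we also have $|\nabla R|\le CL^2$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:arm}. Let $F(\xi)=0$, and let $\dot U\in H^1$ solve the linearized equation. Then $\dot U-L^2\T(g'(U_\xi)\dot U)$ is harmonic and lies in $Y_\delta$. Hence $\dot U=\partial_\xi U_\xi\cdot\dot\xi$ for some $\dot\xi$. The number $DF_i(\xi)\dot\xi$ is the mean of
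\[
L^{-2}(U_s\dot U_s-U_t\dot U_t)-g(U)\dot U
\]
over any unit length of $A_i$. This function is integrable on $A_i$, so $DF(\xi)\dot\xi=0$. This proves the second claim.

Equation \eqref{eq:fixed} reads
\begin{equation}\label{eq:fixedZ}
Z=Z^0+L\T\bigl(g(c+LZ)-g(c)\bigr).
\end{equation}
Thus $Z=O_\delta(\rho)$ and $Z-Z^0=O_\delta(L^2\rho)$. Near $s=0$ we also have $\Delta(Z-Z^0)=O(L^2\rho)$, so the transverse mean of $Z-Z^0$ is $O(L^2\rho)$ in $C^1$ there. Lemma~\ref{lem:arm} with $r=CL\rho$ gives \eqref{eq:Z} and \eqref{eq:data}.

Next, $F_i+G(c)$ is the mean over $A_i\cap\{1<s<2\}$ of
\[
\bigl[\tfrac12(Z_s^2-Z_t^2)-\eta Z\bigr]-\bigl[G(c+LZ)-G(c)-Lg(c)Z\bigr].
\]
Replacing $Z$ by $Z^0$ in the first bracket produces $Q_i(q,\eta)$, with an error $O(L^2\rho^2)$. The second bracket is $O(L^2\rho^2)$. This proves \eqref{eq:F}.

Finally let $\xi$ lie in a compact subset of $\{c\ne0\}$. Then $|g'(c')-g'(c)|\le C|c'-c|$ for all real $c'$. For a derivative $\partial$ in $\xi$, \eqref{eq:fixedZ} gives
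\[
\partial Z-\partial Z^0=L\T\bigl((g'(U)-g'(c))\partial c+Lg'(U)\partial Z\bigr)=O_\delta(L^2).
\]
This controls the derivative of the error in the first bracket. The derivative of the second is
\[
\bigl(g(U)-g(c)-Lg'(c)Z\bigr)\partial c+L\bigl(g(U)-g(c)\bigr)\partial Z=O(L^2).\qedhere
\]
\end{proof}

\subsection{Location of the zeros}

\begin{lemma}\label{lem:zeros}
Assume that $\lambda_\sigma\ne0$ for all $\sigma\in\B$. Then the solutions of \eqref{eq:inner} form a bounded set. Up to sign, every zero $\xi\ne0$ of $F$ satisfies one of the following:
\begin{align}
&c=1+O(L),\qquad q=\tau\sigma+O(L^2)\ \text{ for some }\sigma\in\B;\label{eq:caseA}\\
&c=c_0+O(L^2),\qquad q=O(L).\label{eq:caseB}
\end{align}
\end{lemma}

\begin{proof}
The nonzero zeros of $\Pi Q$ with $\eta=0$ are the multiples of $(\sigma,0)$ with $\sigma\in\B$. If $(\dot q,\dot\eta)$ is in the kernel of the differential at $(\sigma,0)$, then for some $k$
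\[
\sigma_i(\dot q_i+\dot\eta\alpha_i)-\dot\eta(T\sigma)_i=k\qquad\text{for all }i .
\]
Pairing with $\sigma$ and using \eqref{eq:lambda} gives $\dot\eta\lambda_\sigma=0$. So $\dot\eta=0$ and $\dot q=k\sigma$. These zeros are therefore nondegenerate for the restriction of $\Pi Q$ to the unit sphere of $E\times\R$. By compactness and homogeneity, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:transversal}
|\Pi Q(q,\eta)|\ge\varepsilon|q||\eta|\qquad\text{whenever }|\eta|\le\varepsilon|q| .
\end{equation}
In particular, solutions of \eqref{eq:inner} have $|\hat q|<1/\varepsilon$.

Now let $F(\xi)=0$ with $\xi\neq0$. Then $\rho>0$, because $g(c)=G(c)=0$ forces $c=0$.

Suppose that $|\eta|\le\varepsilon|q|$. By \eqref{eq:F} and \eqref{eq:transversal}, $|\eta|\le CL^2|q|$. Hence
\[
G(c)=\tfrac12q_i^2+O(L^2|q|^2)\qquad\text{for every }i .
\]
So $0<|q|^2\le CG(c)\le Cc^2$ and $|c|<c_0$. It follows that $|g(c)|\le CL|c|$, that is, $|c|=1+O(L)$. As $G'(1)=0$, we get $q=\tau\sigma+O(L^2)$ for a sign vector $\sigma$. Since $q\in E$, it belongs to $\B$.

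Suppose that $|\eta|>\varepsilon|q|$. Then $c\ne0$, and \eqref{eq:F} gives $|G(c)|\le C\eta^2\le CL^2c^2$. The function $G(c)/c^2$ has nonzero limits at $0$ and at infinity, and its only zeros are the simple zeros $\pm c_0$. This gives \eqref{eq:caseB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:junction}]
\emph{Step 1: sign and convergence.} Let $\xi$ be a zero satisfying \eqref{eq:caseA} or \eqref{eq:caseB}. By \eqref{eq:data}, respectively
\[
\psi_i=\phi(\,\cdot-\sigma_ia_*+O(L))\qquad\text{or}\qquad\psi_i=\phi(\,\cdot+O(L)).
\]
By \eqref{eq:Z}, $-CL\le U_\xi\le c_0+CL$, so $U_\xi$ solves the unmodified equation. Testing with its negative part gives
\[
\int|\nabla U^-|^2+L^2\int(U^-)^2=L^2\int(U^-)^p\le\tfrac12L^2\int(U^-)^2 .
\]
Thus $U_\xi\ge0$, and $U_\xi>0$ by the strong maximum principle. Conversely, by Lemma~\ref{lem:bound}, every positive solution and every solution as in (v) solves the modified equation. This proves (v). It also shows that the positive solutions correspond exactly to the zeros in \eqref{eq:caseA} and \eqref{eq:caseB}.

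Let $\Psi$ be $\Phi^\sigma$ or $\Phi$, according to the case. From \eqref{eq:Z},
\begin{equation}\label{eq:norm}
\|u-\CL\Psi\|_L=\Bigl(\sum_iw_i\|\psi_i-\Psi_i\|_{H^1(\R^+)}^2\Bigr)^{1/2}+O(L^{1/2}\rho+L^{3/2}).
\end{equation}
This is $O(L^{1/2})$ in the first case and $O(L)$ in the second. In the first case $\nabla U=L\tau\nabla h_\sigma+O(L^3)$ in $L^2(K)$. The nonconstant harmonic function $h_\sigma$ is not constant on $K$, which gives the lower bound of order $L^{1/2}$.

\emph{Step 2: the shifted solutions.} Fix $\sigma\in\B$. In a fixed small neighbourhood of $\xi_\sigma=(1,\tau\sigma)$, Proposition~\ref{prop:reduction} gives, in $C^1$,
\[
\tilde F_i:=\frac{2F_i}{q_i+\sigma_i\sqrt{2G(c)}}=q_i-\sigma_i\sqrt{2G(c)}+Lg(c)m_i(\xi)+O(L^2).
\]
Here $m_i$ is smooth and independent of $L$, and $m_i(\xi_\sigma)=\alpha_i-\sigma_i(T\sigma)_i$. Both $q$ and $\sigma$ lie in $E$, so
\[
\bigl(\Pi\tilde F,\ L^{-1}\langle\tilde F,\one\rangle\bigr)=\bigl(q-\sqrt{2G(c)}\,\sigma,\ g(c)\langle m(\xi),\one\rangle\bigr)+O(L)\quad\text{in }C^1 .
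\]
We have $\langle m(\xi_\sigma),\one\rangle=\lambda_\sigma\ne0$ and $g'(1)=2-p\ne0$. So $\xi_\sigma$ is a nondegenerate zero of the limit map. Hence $F$ has exactly one zero near $\xi_\sigma$, and it is nondegenerate. With Step 1, this proves (i) and (ii).

\emph{Step 3: the central solutions.} Put $c=c_0+L^2\kappa k$ and $q=L\kappa\hat q$. In case \eqref{eq:caseB}, $(k,\hat q)$ stays bounded. On bounded sets,
\[
(L\kappa)^{-2}F=Q(\hat q,1)-k\one+O(L^2),
\]
and the derivative of the error in $(k,\hat q)$ is $O(L)$. The limit equation is \eqref{eq:inner}, whose solution set is compact. If its zeros are nondegenerate, they are finitely many. Each then continues to exactly one zero of $F$, which is nondegenerate and at distance $O(L^2)$ in these variables, and there are no others. This proves (iii). For later use, \eqref{eq:data} gives
\begin{equation}\label{eq:b}
\psi_i=\phi\bigl(\,\cdot+Lb_i+O(L^3)\bigr).
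\end{equation}

For (iv), note that $\Pi Q$ is even. Its restriction to the unit sphere defines a map from $\R\mathbb P^{N-1}$ to $E\simeq\R^{N-1}$. This map is not onto, so its degree modulo $2$ is zero. It has exactly $|\B|/2$ zeros on $\{\eta=0\}$, all nondegenerate. If this number is odd, then $\hat q\mapsto\Pi Q(\hat q,1)$ has odd Brouwer degree on large balls. So does the map in \eqref{eq:inner}, and hence $F$ has a zero satisfying \eqref{eq:caseB}.
\end{proof}

\section{The Shrinking Limit on the Cross}\label{sec:cross}

Let $\Omega=D(1)$, with $K$ the unit square. Number the arms counterclockwise modulo $4$, starting from the right arm, on which $s=x-\frac12$.

\begin{lemma}\label{lem:cross}
For the cross, $\lambda_\sigma=\frac2\pi\log2$ in the opposite case and $\lambda_\sigma=-\frac2\pi\log2$ in the adjacent case. There is exactly one inner profile $W$. It is nondegenerate, it has $b_i=\frac14$, and
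\begin{equation}\label{eq:intW}
\int_KW=\frac1{96}-\frac{7\zeta(3)}{16\pi^3}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The matrix $T$.} The Schwarz--Christoffel map from the disc $|\varsigma|<1$ onto $\Omega$ is
\[
z=x+\mathrm iy=\frac{2\sqrt2}\pi\int_0^\varsigma\frac{\sqrt{1+r^4}}{1-r^4}\,dr=\mathsf a+\mathsf b,
\]
where
\[
\mathsf a=\frac{\operatorname{artanh}v}\pi,\qquad\mathsf b=\frac{\arctan v}\pi,\qquad v=\frac{\sqrt2\,\varsigma}{\sqrt{1+\varsigma^4}} .
\]
The end of $A_j$ corresponds to $\varsigma_j=\mathrm i^{j-1}$. Put $\ell=(\log2)/(2\pi)$. As $\varsigma\to1$ we have $1-v^2\sim2(1-\varsigma)^2$, whence
\[
-\pi^{-1}\log|1-\varsigma|=s+\tfrac14-\ell+o(1).
\]
The normal derivative of $\log|\varsigma-\varsigma_j|$ on the circle is $\frac12$. So for $q\in E$ we may take $h_q=-\pi^{-1}\sum_jq_j\log|\varsigma-\varsigma_j|$. This gives
\[
(Tq)_i=(\tfrac14-\ell)q_i-\ell(q_{i-1}+q_{i+1})-2\ell q_{i+2}=\tfrac14q_i-\ell q_{i+2}.
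\]
By \eqref{eq:lambda}, $\lambda_\sigma=\ell\sum_i\sigma_i\sigma_{i+2}=\pm4\ell$, as claimed.

\emph{The inner profiles.} Define
\[
W=\tfrac14|z|^2+\tfrac12\operatorname{Re}\int_0^z(\mathsf a-\mathsf b)\,dz+\text{const}.
\]
Then $\Delta W=1$ and $\nabla W=(\operatorname{Re}\mathsf a,\operatorname{Im}\mathsf b)$. On the horizontal sides $v$ and $\mathsf b$ are real. On the vertical sides $v$ and $\mathsf a$ are imaginary. So $W$ satisfies the Neumann condition. It has the symmetries of the cross, and $W_x=x-\operatorname{Re}\mathsf b=s+\frac14+o(1)$ on $A_1$. For the right choice of the constant, $W$ is thus an inner profile with $b_i=\frac14$.

Use $W$ in place of $P$ in \eqref{eq:inner}. Then $\alpha_i=\frac14$, $\beta_i=\frac1{32}$, and
\[
Q_i(\hat q,1)=\tfrac12\hat q_i^2+\ell\hat q_{i+2}.
\]
Write $\hat q=x_1(1,-1,1,-1)+x_2(1,1,-1,-1)+x_3(1,-1,-1,1)$. The system $\Pi Q(\hat q,1)=0$ becomes
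\[
x_2x_3+\ell x_1=0,\qquad x_1x_3-\ell x_2=0,\qquad x_1x_2-\ell x_3=0 .
\]
It implies $x_1x_2x_3=-\ell x_1^2=\ell x_2^2=\ell x_3^2$. So the only real solution is zero, and it is nondegenerate.

\emph{The integral.} Let $J$ be the integral of $W^\perp$ along the upper side of $A_1$. Green's formula on $A_1$ for $W^\perp$ and $y^2$ gives $\int_{s=0}y^2W_s^\perp\,dy=-2J$. Green's formula on $K$ for $W$ and $|z|^2/4$ then gives
\[
\int_KW-\frac1{24}=4\Bigl(\frac1{32}\cdot\frac14-\frac1{12}\cdot\frac14\Bigr)+2J,\qquad\text{that is,}\qquad\int_KW=2J-\frac1{96}.
\]
Parametrize the upper side by $v=\tan(\frac\pi4+\vartheta)$ with $0<\vartheta<\frac\pi4$. There
\[
\pi s=-\tfrac12\log\tan\vartheta-\tfrac\pi4+\vartheta,\qquad W_s^\perp=-\vartheta/\pi .
\]
Two integrations by parts yield
\[
J=\frac1{2\pi^3}\int_0^{\pi/4}\bigl(\tfrac12\log\tan\vartheta+\tfrac\pi4-\vartheta\bigr)^2d\vartheta=\frac1{2\pi^3}\Bigl(\frac{\pi^3}{64}-\frac{7\zeta(3)}{16}+\frac{\pi^3}{192}\Bigr).
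\]
Here we used $\int_0^{\pi/4}\log^2\tan\vartheta\,d\vartheta=\pi^3/16$ and, for the mixed term, the series $\log\tan\vartheta=-2\sum_{n\text{ odd}}n^{-1}\cos2n\vartheta$. This proves \eqref{eq:intW}.
\end{proof}

\begin{lemma}[Expansion of the action]\label{lem:action}
On any junction, the positive solutions of Theorem~\ref{thm:junction} satisfy
\[
\frac{S_L(u)}L=\sum_iw_i\int_0^\infty\psi_i'^2+L\Bigl(|K|G(c)+\eta\int_KZ^0+\tfrac12\mathcal D(Z^0)\Bigr)+O(L^3\rho^2).
\]
\end{lemma}

\begin{proof}
We have $S_L(u)=\int_\Omega\frac12|\nabla U|^2+L^2G(U)$. On $K$, insert $U=c+LZ^0+O(L^3\rho)$. On $A_i$, write $U=\psi_i(Ls)+\Theta$ and expand in $\Theta$. The term of order zero is $Lw_i\int\psi_i'^2$. The linear term is $-Lw_i\psi_i'(0)\bar\Theta(0)=O(L^4\rho^2)$, by Lemma~\ref{lem:arm}. The rest is $\frac12\int|\nabla U^\perp|^2+O(L^4\rho^2)$. Finally, $U^\perp-LZ^{0\perp}=O_\delta(L^3\rho)$ and $U^\perp+LZ^{0\perp}=O_{-2\delta}(L\rho)$. So replacing $U^\perp$ by $LZ^{0\perp}$ costs $O(L^4\rho^2)$.
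\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
By Theorem~\ref{thm:junction} and Lemma~\ref{lem:cross}, the positive solutions are the six $u_L^\sigma$ and one central solution $u_L$, all nondegenerate. Being the only central solution, $u_L$ has the symmetries of the cross. The $u_L^\sigma$ do not, since their limits do not. The constrained minimizers are positive solutions with these symmetries \cite[Theorem~1.1 and its proof]{Sh}, so they equal $u_L$.

The formula for $\|e_L\|_L$ follows from \eqref{eq:norm} and \eqref{eq:b}, with $b_i=\frac14$ and $\rho=O(L)$. Since $\phi'(0)=0$,
\[
\Delta e_L=\kappa\,1_{LK}+g(u_L)-g(\CL\Phi),
\]
so $\|\Delta e_L\|_{L^2}=|\kappa|L+O(L^{3/2})$. By \cite[Lemma~4.4]{Sh}, a function $e\in H^1(D(L))$ with the symmetries of the cross, Neumann conditions and $\Delta e\in L^2$ belongs to $H^2$ and satisfies $\|D^2e\|_{L^2}\le\|\Delta e\|_{L^2}$. The reverse inequality holds pointwise up to a factor $\sqrt2$. Hence $\|e_L\|_{H^2}\asymp L$.

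We now apply Lemma~\ref{lem:action}. For $u_L$, \eqref{eq:b} gives
\[
\sum_i\int_0^\infty\psi_i'^2=s_\G-\tfrac1{48}\kappa^2L^3+O(L^5).
\]
The bracket in Lemma~\ref{lem:action} equals $L^2\kappa^2\bigl(\int_KW+\frac12\mathcal D(W)\bigr)+O(L^4)$, and $\mathcal D(W)=\frac1{32}-\int_KW$ by \eqref{eq:green}. The coefficient of $\kappa^2L^3$ is therefore
\[
\frac12\int_KW-\frac1{192}=-\frac{7\zeta(3)}{32\pi^3}.
\]
For $u_L^\sigma$ we have $\eta=O(L^2)$, $G(c)=\frac12\tau^2+O(L^2)$, and
\[
\int_0^\infty\psi_i'^2=\int_0^{c_0}\sqrt{2G}+\sigma_i\int_{\psi_i(0)}^{c_0}\sqrt{2G}.
\]
By \eqref{eq:data} and \eqref{eq:caseA}, these integrals sum to $s_\G-L\tau^2\langle\sigma,T\sigma\rangle+O(L^2)$. With \eqref{eq:lambda} we obtain
\[
L^{-1}S_L(u_L^\sigma)=s_\G+\tfrac12\tau^2\lambda_\sigma L+O(L^2),
\]
which proves (ii). Finally, by Theorem~\ref{thm:junction}(v), every nonzero solution of action at most $(s_\G+1)L$ is one of the seven, up to sign. The four adjacent ones are rotations of each other, so (iii) follows from the expansions.
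\end{proof}

\section{The Shrinking Limit on Networks}\label{sec:network}

\subsection{Persistence and compactness}

Let $|\cdot|_r$ be the norm of $L^r(\Omega_L,L^{-1}dx)$. The map $\CL$ preserves the $H^1$ and $L^p$ norms up to $o(1)$ on bounded subsets of $H^1(\G)$. Let $X_L$ be the orthogonal complement of its range in $H^1(\Omega_L)$.

\begin{lemma}\label{lem:C2}
As $L\to0$, the function
\[
(\psi,z)\longmapsto L^{-1}S_L(\CL\psi+z)-S_\G(\psi)-\tfrac12\|z\|_L^2
\]
tends to zero in $C^2$, uniformly on bounded subsets of $H^1(\G)\times X_L$.
\end{lemma}

\begin{proof}
We have $|u|_r\le C_r\|u\|_L$ for $2\le r<\infty$. On the rectangles this follows by rescaling the transverse variable, as in \cite[Lemma~4.1]{Sh}. On a core it follows from the bound $\|U\|_{H^1(\Lambda)}\le C\|u\|_L$, obtained as in Lemma~\ref{lem:bound}; the core contributes only $O(L)\|u\|_L^r$ to $|u|_r^r$.

Let $z\in X_L$ with $\|z\|_L=1$. Its Dirichlet integral is at most $L$ and is invariant under dilation. By the trace and Poincar\'e inequalities on the cores, the end values of the means $\bar z_i$ at each vertex differ by $O(L^{1/2})$. So some $\psi\in H^1(\G)$ is within $O(L^{1/2})$ of $(\bar z_i)$ in $H^1$ on every edge. Orthogonality of $z$ to $\CL\psi$ then gives $\sum w_i\|\bar z_i\|_{H^1}^2\to0$. The transverse Poincar\'e inequality yields $|z|_2\to0$, and interpolation yields $|z|_p\to0$, uniformly in $z$.

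The lemma follows, because $|\cdot|_p^p$ and its first two derivatives are uniformly continuous on bounded subsets of $L^p$, with moduli that do not depend on the measure.
\end{proof}

We use a standard fact \cite[Chapter~I]{Ch}, \cite{Co}. Let $j$ be a $C^2$ function on a closed ball about $0\in\R^n$ whose only critical point is $0$, and put $j^0=\{j\le j(0)\}$. If one of the \emph{critical groups} $H_k(j^0,j^0\setminus\{0\})$ is nonzero, then every $C^2$ function close enough to $j$ in $C^1$ has a critical point in the ball. By the shifting theorem \cite[Chapter~I]{Ch}, the critical groups of an isolated critical point of $S_\G$ are those of its Lyapunov--Schmidt reduced function, up to a shift of degree.

\begin{proof}[Proof of Theorem~\ref{thm:network}]
(i) The Hessian $S_\G''(\Psi)$ is a compact perturbation of the identity. Let $\mathcal N$ be its kernel. By Lemma~\ref{lem:C2}, the implicit function theorem solves the equations for the components in $\mathcal N^\perp\times X_L$, on a neighbourhood of fixed size. It produces $C^2$ reduced functions $j_L$ on a fixed ball of $\mathcal N$, converging in $C^1$ to the reduced function $j$ of $S_\G$. If $\mathcal N=\{0\}$, this gives existence, convergence and uniqueness. Otherwise we apply the fact above on arbitrarily small balls, and obtain solutions $u_L$ converging to $\Psi$. Since $\Psi>0$, we have $|u_L^-|_p\to0$. Then
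\[
\|u_L^-\|_L^2=|u_L^-|_p^p\le C|u_L^-|_p^{p-2}\|u_L^-\|_L^2
\]
forces $u_L^-=0$, and so $u_L>0$.

(ii) Let $\mu_L$ be the supremum of $u_L$ over the cores, the finite rectangles, and the first length $2L$ of each half-strip. By Lemma~\ref{lem:bound} we may assume that $\mu_L\to\mu<\infty$. On each half-strip, \eqref{eq:local} and Lemma~\ref{lem:arm} give
\begin{equation}\label{eq:tail}
U=\psi_i(Ls)+O_{-2\delta}(\mu_L),\qquad\psi_i'^2=2G(\psi_i)\le\psi_i^2,\qquad|\psi_i(0)|\le C\mu_L .
\end{equation}
So $v_L=u_L/\mu_L$ is uniformly bounded on bounded parts of $\Omega_L$. It solves $\Delta v_L=(1-u_L^{p-2})v_L$, and Caccioppoli's inequality bounds $L^{-1}\int|\nabla v_L|^2$ on such parts. There its transverse means are bounded in $H^1$, and by \eqref{eq:local} its oscillation on each cell is $O(L^{1/2})$. Along a subsequence, $v_L$ therefore converges locally uniformly to a continuous function $v\ge0$ on $\G$, with $v\not\equiv0$.

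Testing with functions $\CL\chi$ shows that $v''=(1-(\mu v)^{p-2})v$, with the Kirchhoff conditions. At a zero of $v$ all outgoing derivatives would vanish, and $v$ would vanish identically. So $v>0$. On each half-line $\psi_i/\mu_L\to v$ in $C^1_{\rm loc}$, and \eqref{eq:tail} gives
\[
v'^2=v^2-\tfrac2p\mu^{p-2}v^p .
\]
If $\mu=0$, then $\G$ is resonant. Hence $\mu>0$, and $\Psi=\mu v$ is a positive solution in $H^1(\G)$. On each half-line the solitons $\psi_i$ converge to $\Psi_i$ in $H^1$. By \eqref{eq:tail}, $|u_L-\CL\Psi|_p\to0$. Finally, the equations for $u_L$ and $\Psi$ give
\[
\|u_L-\CL\Psi\|_L^2=|u_L|_p^p-\frac2L\int u_L^{p-1}\,\CL\Psi+\|\CL\Psi\|_L^2\to0.\qedhere
\]
\end{proof}

\subsection{The symmetric state}\label{sec:widths}

\begin{proof}[Proof of Theorem~\ref{thm:widths}]
\emph{Step 1: the reduced function.} Since $\B=\emptyset$, the solution $\Phi$ is isolated. The kernel of $S_\G''(\Phi)$ is $\{(q_i\phi')_i:q\in E\}$, which we identify with $E$. Define $\psi^q\in H^1(\G)$ by
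\[
\psi_i^q(s)=\phi(s+q_i)+(c_0-\phi(q_i))e^{-s}.
\]
Then $\psi^q=\Phi+(q_i\phi')_i+O(|q|^2)$, and $S_\G'(\psi^q)=O(|q|^2)$ because $\sum w_i\phi'(q_i)=O(|q|^3)$. The unweighted action of $\psi_i^q$ is
\[
\int_{q_i}^\infty\phi'^2-\phi'(q_i)(c_0-\phi(q_i))+O(q_i^4)=\int_0^\infty\phi'^2+\tfrac16\kappa^2q_i^3+O(q_i^4).
\]
The kernel component of $\psi^q-\Phi$ is $q+O(|q|^2)$, a local diffeomorphism of $E$. The Lyapunov--Schmidt solution with the same kernel component is within $O(|q|^2)$ of $\psi^q$, so the two actions differ by $O(|q|^4)$. Consequently
\[
j(q)=j(0)+\tfrac16\kappa^2\Gamma(q)+O(|q|^4),\qquad\Gamma(q)=\sum_iw_iq_i^3 .
\]

\emph{Step 2: a nonzero critical group.} Normalize $\sum w_i=1$. We claim that $\Gamma(q)>0$ if $q\in E\setminus\{0\}$ attains its minimum on a set of indices of weight greater than $\frac12$. Put $m_k=\sum w_i(q_i-\min q)^k$. The Cauchy--Schwarz inequality gives $m_1m_3\ge m_2^2$ and $2m_1^2<m_2$. Hence
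\[
m_1\Gamma(q)=m_1(m_3-3m_1m_2+2m_1^3)\ge(m_2-m_1^2)(m_2-2m_1^2)>0 .
\]
Likewise $\Gamma(q)<0$ if the maximum is attained on such a set.

Assume \eqref{eq:pivot}. Then $\{1,\dots,N-1\}$ splits into sets $I$ and $J$ such that $I\cup\{N\}$ and $J\cup\{N\}$ both have weight greater than $\frac12$. As $w_N$ is the smallest weight, the same holds for $I$, and for $J$, together with any one further index. Define $\mathsf r:E\to\R^J$ by
\[
\mathsf r(q)_k=q_k-\min_{i\in I\cup\{N\}}q_i\qquad(k\in J).
\]
For $x\in\R^J$, extend $x$ by $x_N=0$ and $x_i=\max_{k\in J\cup\{N\}}x_k$ for $i\in I$, and put $\iota(x)=\Pi x$. Both maps are continuous and positively homogeneous, and $\mathsf r\circ\iota$ is the identity.

By the claim, away from the origin $\Gamma>0$ on the closed cone $\mathsf r^{-1}(0)$ and $\Gamma<0$ on the closed cone $\iota(\R^J)$. Near the origin $j-j(0)$ has the same signs on these cones. For a small ball $B\subset\R^J$ we thus have maps of pairs
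\[
(B,B\setminus\{0\})\xrightarrow{\ \iota\ }(j^0,j^0\setminus\{0\})\xrightarrow{\ \mathsf r\ }(\R^J,\R^J\setminus\{0\}).
\]
Their composition is the inclusion, so $H_{|J|}(j^0,j^0\setminus\{0\})\ne0$. Theorem~\ref{thm:network}(i) proves the first assertion.

\emph{Step 3: a junction without positive solutions.} Suppose that \eqref{eq:pivot} fails. Since $\B=\emptyset$, there is $a$ with
\begin{equation}\label{eq:a}
w_N<a<\Bigl|\sum_{i<N}\sigma_iw_i\Bigr|\qquad\text{for all signs }\sigma_i .
\end{equation}
Take any junction with core $K$ and widths $w_1,\dots,w_{N-1},a$. Narrow its last arm to width $w_N$ for $s\ge n$. The result $\Omega^n$ is a junction with the required widths and a larger core. By Theorem~\ref{thm:junction}, it suffices to show that $\Omega^n$ has no inner profile for large $n$.

Suppose that there is one, $W$, along a sequence $n\to\infty$. Its transverse mean is $\frac12(s+b_i)^2$ on $A_i$ for $i<N$. On the last arm it is $\frac12(s+b)^2+d$ for $s<n$, and $\frac12(s-n+b')^2$ for $s>n$. Conservation of flux gives
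\[
\sum_{i<N}w_ib_i+ab=|K|,\qquad a(n+b)=w_Nb' .
\]
Put $\mu=n+|b|+|b'|+\sum_{i<N}|b_i|$. Let $W_K$ be the mean of $W$ over $K$, and let $\mathcal D=\int_K|\nabla W|^2+\int_{\Omega^n\setminus K}|\nabla W^\perp|^2$, the last integral being taken piece by piece. As in \eqref{eq:green},
\[
\mathcal D=\sum_{i<N}w_ib_i\bigl(\bar W_i(0)-W_K\bigr)+ab\bigl(\bar W_N(0)-W_K\bigr)+w_Nb'\bigl(\bar W_N(n^+)-\bar W_N(n^-)\bigr).
\]
By the trace and Poincar\'e inequalities on $K$ and on $\{n-1<s<n\}$, each difference here is at most $C\mathcal D^{1/2}$ in absolute value, with $C$ independent of $n$. So $\mathcal D\le C\mu\mathcal D^{1/2}$, and all these differences are $O(\mu)$.

Divide $n,b,b',b_i$ by $\mu$ and $d$ by $\mu^2$, and pass to the limit along a subsequence. We keep the same letters. The limits of $n,b,b',b_i$ are not all zero, and for some $\varrho\ge0$
\begin{gather*}
b_i^2=b^2+2d=\varrho^2\quad(i<N),\qquad\sum_{i<N}w_ib_i+ab=0,\\
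(n+b)^2+2d=b'^2,\qquad a(n+b)=w_Nb' .
\end{gather*}
The second line gives $2d=(a^2/w_N^2-1)(n+b)^2\ge0$, so $|b|\le\varrho$. The first line then gives $\varrho\,|\sum_{i<N}\sigma_iw_i|\le a\varrho$ for some signs. By \eqref{eq:a}, $\varrho=0$. Hence $b_i=b=d=0$, and then $n=b'=0$. This is a contradiction.
\end{proof}

\end{document}
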